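\documentclass[a4paper,12pt]{amsart}

\usepackage{a4wide}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{rem*}{Remark}

\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\O{{\mathcal O}}
\def\e{\varepsilon}
\def\Aut{\operatorname{Aut}}
\def\Out{\operatorname{Out}}
\def\Lip{\operatorname{Lip}}
\def\rank{\operatorname{rank}}
\def\spec{\operatorname{spec}}
\def\Stab{\operatorname{Stab}}

\title[Discreteness of the displacement spectrum]{Displacements of simplices of Outer space: a Perron--Frobenius formula and discreteness of the spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the infimum, over a simplex of Outer space or of its simplicial bordification, of the
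Lipschitz displacement of an automorphism. It is the least spectral radius of the transition
matrix of a representative sending vertices to vertices. The formula holds for reducible
automorphisms, for free products, and more generally for any cocompact action on a tree.

It follows that the global simplex-displacement spectrum is discrete. Francaviglia and Martino
proved that this spectrum is well-ordered and conjectured its discreteness, which was known for a
single irreducible automorphism. We show that the spectrum consists of weak Perron numbers, and
that only polynomially many of them lie below a given bound. For the free group of rank $n$ their
algebraic degree is at most $3n-4$, and this is sharp. We also show that the closure of every
simplex of finite displacement contains a min-point with an optimal map that sends vertices to
vertices and stretches all edges equally.
\end{abstract}

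\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

The group $\Out(F_n)$ acts on Culler--Vogtmann space $CV_n$ by isometries of the Lipschitz metric.
If $\Lambda$ denotes the multiplicative form of this metric, then each automorphism $\phi$ has a
displacement function
$$\lambda_\phi(X)=\Lambda(X,\phi X).$$
Minimising it leads to train tracks \cite{Be,FM15}. For reducible $\phi$ the infimum
$\lambda(\phi)$ need not be attained in $CV_n$. To deal with this, Francaviglia and Martino
\cite{FMI} work in the outer space $\O(\Gamma)$ of a finite union $\Gamma$ of graphs of groups with
trivial edge groups, and in its simplicial bordification $\overline{\O(\Gamma)}^\infty$. For
$\Gamma=F_n$ these are $CV_n$ and the free splitting complex.

Their minimisation proceeds one simplex at a time. Put
$\lambda_\phi(\Delta)=\inf_{X\in\Delta}\lambda_\phi(X)$ and
\begin{align*}
\spec(\phi)&=\{\lambda_\phi(\Delta)\ :\ \Delta\text{ a simplex of }\overline{\O(\Gamma)}^\infty,\
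\lambda_\phi(\Delta)<\infty\},\\
\spec(\Gamma)&=\bigcup_{[\phi]\in\Out(\Gamma)}\spec(\phi).
\end{align*}
They prove that $\spec(\Gamma)$ is well-ordered \cite[Theorem 7.2]{FMI}. This is the finiteness
statement behind their construction of min-points, and it is one of the tools of the sequel
\cite{FMII}. Immediately after the proof they conjecture that $\spec(\phi)$ and $\spec(\Gamma)$ are
discrete.

Francaviglia, Martino and Syrigos later proved that $\spec(\phi)$ is discrete when $\phi$ is
irreducible \cite[Lemma 3.1.3]{FMS}. In that case points of bounded displacement are uniformly
thick, so only finitely many displacement functions on a simplex take a value below a given
bound. For reducible automorphisms there may be infinitely many such functions, with minima
moving into the thin part, and we know of no earlier proof of discreteness.

In this paper we prove the conjecture in full, by finding a formula for $\lambda_\phi(\Delta)$.

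\subsection{A preview of the results}

Call a representative $g:X\to X$ of $\phi$ {\em simplicial} if it sends vertices to vertices and
edges to reduced, possibly trivial, edge paths. It has a transition matrix $M(g)$, whose spectral
radius we denote by $\rho(M(g))$. Our main result is Theorem~\ref{formula}.

\bigskip
\parbox{0.9\textwidth}{{\bf Theorem} (Displacement formula). Let $\Delta$ be the simplex of $X$. If
$\lambda_\phi(\Delta)$ is finite, then
$$\lambda_\phi(\Delta)=\min\{\rho(M(g))\ :\ g:X\to X\text{ a simplicial representative of }\phi\}.$$}
\bigskip

There is no irreducibility assumption. The proof also allows arbitrary edge stabilisers, and
$\phi$ may be an endomorphism.

The difficulty is that optimal maps usually send vertices to interior points of edges, and moving
these points to vertices can increase the Lipschitz constant a great deal. We show that the move
can be made without losing control of the spectral radius. To choose it, we replace the lengths of
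the edges by a dual system of weights.

Recall that a {\em weak Perron number} is a positive real algebraic integer which is at least as
large as the modulus of each of its conjugates. Let $D$ be the largest number of orbits of edges of
a point of $\O(\Gamma)$; one has $D\le3\rank(\Gamma)$.

\bigskip
\parbox{0.9\textwidth}{{\bf Theorem} (Discreteness, Theorem~\ref{discrete}). For every $\Gamma$, the
set $\spec(\Gamma)$ is a closed discrete subset of $\R$. Its elements are weak Perron numbers of
degree at most $D$. For $L\geq 1$, at most $C_DL^{D(D+1)/2}$ of them lie in $[1,L]$, and any two of
these differ by at least $(2L)^{1-D^2}$.}
\bigskip

The constant $C_D$ depends only on $D$, so the conclusion is uniform over all free products of a
given Kurosh rank. It also bounds the length of any procedure that strictly decreases the
displacement of a simplex at each step.

Each simplex has a min-point in its closure, by \cite[Theorem 5.17]{FMI}. The formula gives a
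min-point of a special kind.

\bigskip
\parbox{0.9\textwidth}{{\bf Theorem} (Simplicial min-points, Theorem~\ref{minpoint}). If
$\lambda=\lambda_\phi(\Delta)$ is finite, then the closure of $\Delta$ contains a point of
displacement $\lambda$, with edge lengths in $\Q(\lambda)$, on which a simplicial representative of
$\phi$ stretches every edge by exactly $\lambda$.}
\bigskip

In the last section we examine how sharp these results are for free groups.

\bigskip
\parbox{0.9\textwidth}{{\bf Theorem} (Theorems~\ref{degree}, \ref{size} and \ref{single}). Let
$n\geq2$.
\begin{enumerate}
\item The largest algebraic degree of an element of $\spec(F_n)$ is $3n-4$.
\item The union of the sets $\spec(F_n)$ is the set of all weak Perron numbers.
\item The number of elements of $\spec(F_n)$ in $[1,L]$ grows at least like $L^{n(n-1)/2}$ and at
most like $L^{(3n-3)(3n-4)/2}$.
\item If $[\phi]\in\Out(F_n)$ acts non-trivially on $CV_n$, then $\spec(\phi)$ has order type
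$\omega$. Otherwise $\spec(\phi)=\{1\}$.
\end{enumerate}}
\bigskip

We do not determine the exact growth exponent in (3), nor which weak Perron numbers occur in a
given rank.

\begin{rem*}[Relation with earlier work]
Minimising Perron--Frobenius eigenvalues over representatives, and using their discreteness, is
the method of Bestvina and Handel \cite{BH}. They allow the graph to change, whereas our formula
concerns a fixed graph, which in general supports no train track. Their valence-two homotopy,
whose direction is chosen by comparing entries of an eigenvector, is an ancestor of our argument.
For irreducible $\phi$, a simplex containing a train track has a simplicial one in its closure
\cite[Theorem 8.24]{FM15}.

The linear algebra in the proof of the formula is a known principle: in a family of non-negative
matrices whose columns vary independently, passing to the convex hull does not lower the least
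spectral radius. See \cite{BN,NP,Ko}. What we add is that the ways of moving vertex images to
vertices form such a family, and that the average of the family is controlled by the Lipschitz
constant.

The realisation of all weak Perron numbers in (2) is due to Thurston \cite{Th}; see also
\cite{Detal}. For the sharpness in (1) we give a direct construction. Stretch factors of that
degree can also be obtained, at least in most ranks, from Strenner's work on pseudo-Anosov maps
\cite{St}, applied to once-punctured surfaces.
\end{rem*}

\section{Setting and notation}

We work with a wider class of trees than \cite{FMI}, since the proof needs nothing more. Results of
\cite{FMI,FM15,FMS} are numbered as in their arXiv versions.

\subsection{Forests, simplices and displacements}

\begin{defn}[Cocompact forests]
A {\em cocompact forest} is a disjoint union $X=X_1\sqcup\dots\sqcup X_k$, where $X_i$ is a
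simplicial tree on which a group $H_i$ acts without inversions and with finitely many orbits of
edges. We write $E$ for the set of all orbits of edges, and assume $E\neq\emptyset$. A positive
vector $x\in\R^E$ defines an invariant metric on each tree, and we denote the resulting metric
forest by $X_x$. The set of all the $X_x$ is the {\em simplex} $\Delta=\Delta_X$.
\end{defn}

\begin{defn}[Representatives and displacements]
Let $\phi=(\sigma,\phi_1,\dots,\phi_k)$ consist of a permutation $\sigma$ and homomorphisms
$\phi_i:H_i\to H_{\sigma(i)}$. We write $\phi(h)$ for $\phi_i(h)$. A map $f:X\to X$ {\em represents}
$\phi$ if it sends each $X_i$ to $X_{\sigma(i)}$ and
$$f(hp)=\phi(h)f(p)\qquad\text{for } h\in H_i,\ p\in X_i.$$
Its Lipschitz constant $\Lip(f)$ is the largest of its Lipschitz constants on the components. We set
$$\lambda_\phi(X_x)=\inf\{\Lip(f): f:X_x\to X_x\text{ represents }\phi\},\qquad
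\lambda_\phi(\Delta)=\inf_{x>0}\lambda_\phi(X_x),$$
with $\inf\emptyset=\infty$.
\end{defn}

Let $\Gamma$ be a finite disjoint union of finite connected graphs of groups with trivial edge
groups, and let $H_1,\dots,H_k$ be their fundamental groups. The points of
$\overline{\O(\Gamma)}^\infty$ are metric cocompact forests whose components are minimal and have
trivial edge stabilisers. Those outside $\O(\Gamma)$ are obtained from points of $\O(\Gamma)$ by
collapsing orbits of edges. For $\phi\in\Aut(\Gamma)$ the $\phi_i$ are isomorphisms, and the
displacement of \cite{FMI}, whenever it is finite, is the one just defined. We write
$\lambda(\phi)$ for the infimum of $\lambda_\phi$ on $\O(\Gamma)$.

Let $D(\Gamma)$ be the largest number of orbits of edges of a point of $\O(\Gamma)$. Vertices with
trivial stabiliser have valence at least three, so an Euler characteristic count gives
$D(\Gamma)\leq3\rank(\Gamma)$, where $\rank$ is the Kurosh rank. For $n\ge2$ we have
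$D(F_n)=3n-3$. The only simplices of the bordification with $3n-3$ orbits of edges are those of
trivalent graphs in $CV_n$.

\subsection{Simplicial representatives}

\begin{defn}[Transition matrix]
A representative $g$ of $\phi$ is {\em simplicial} if it sends vertices to vertices and maps each
edge $[u,v]$ at constant speed onto the geodesic $[g(u),g(v)]$, which may be a point. For
$e,e'\in E$, let $M(g)_{ee'}$ be the number of edges of the orbit $e'$ in the image of an edge of
the orbit $e$.
\end{defn}

Any $\phi$-equivariant map of the vertex set to itself extends to a simplicial representative.
Indeed, if $h$ stabilises $[u,v]$, then it fixes $u$ and $v$, and so $\phi(h)$ fixes
$[g(u),g(v)]$ pointwise. On $X_x$ we have
\begin{equation}\label{lip}
\Lip(g)=\max_{e\in E}\frac{(M(g)x)_e}{x_e}.
\end{equation}

\subsection{Non-negative matrices}

Inequalities between vectors or matrices, strict or not, are meant in every coordinate. We use the
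following parts of Perron--Frobenius theory. For $A\geq0$, the spectral radius $\rho(A)$ is an
eigenvalue with a non-negative eigenvector, and it is monotone in $A$. If $A$ is irreducible, then
$\rho(A)$ is a simple eigenvalue, it has positive left and right eigenvectors, and it strictly
decreases when an entry of $A$ is lowered.

\begin{lem}[Lengths and weights]\label{dual}
For a square matrix $A\geq0$ and $\mu>0$, the following are equivalent:
\begin{enumerate}
\item $\rho(A)<\mu$;
\item $Ax<\mu x$ for some $x>0$;
\item $y^TA<\mu y^T$ for some $y>0$.
\end{enumerate}
\end{lem}
\begin{proof}
Under (1), the vector $x=\sum_{j\geq0}\mu^{-j}A^j\mathbf 1$ is positive and satisfies
$Ax=\mu(x-\mathbf 1)<\mu x$. Under (2), the operator norm of $A$ for the norm
$\max_e|v_e|/x_e$ is less than $\mu$, which gives (1). Transposing gives the equivalence of (1)
and (3).
\end{proof}

We denote by $\mathcal R_m$ the set of spectral radii of non-negative integer $m\times m$ matrices,
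and by $\mathcal P_m$ the set of weak Perron numbers of degree at most $m$. Thus
$\mathcal R_m\subseteq\mathcal R_{m+1}$ and $\mathcal R_m\subseteq\{0\}\cup\mathcal P_m$. The next
lemma is standard.

\begin{lem}\label{arith}
Let $L\geq1$.
\begin{enumerate}
\item $\mathcal P_m\cap[1,L]$ has at most $C_mL^{m(m+1)/2}$ elements, where
$C_m=3^m\prod_{j=1}^m\binom mj$.
\item Distinct elements of $\mathcal P_m\cap[1,L]$ differ by at least $(2L)^{1-m^2}$.
\item $\mathcal R_m$ is disjoint from $(0,1)$ and from $(1,2^{1/m})$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Multiply the minimal polynomial by a power of $z$ to make its degree $m$. All roots have
modulus at most $L$, so the coefficient of $z^{m-j}$ takes at most $2\binom mjL^j+1$ values. The
number is recovered as the largest real root.

(2) The difference is a non-zero algebraic integer of degree at most $m^2$. Its conjugates have
modulus at most $2L$, and their product is a non-zero integer.

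(3) A non-zero element of $\mathcal R_m$ is $\rho(B)$ for an irreducible integer matrix $B$ of size
$k\leq m$. All row sums of $B$ are at least $1$, so $\rho(B)\geq1$. If $\rho(B)>1$, then some row
sum is at least $2$. In the directed graph of $B$, the corresponding vertex can be reached from
every vertex in at most $k-1$ steps. Hence all row sums of $B^k$ are at least $2$, and
$\rho(B)^k\geq2$.
\end{proof}

\section{The displacement of a simplex}

Throughout this section $X$ is a cocompact forest. Since there are no inversions, we can identify
every edge with $[0,1]$, invariantly and affinely for all the metrics $X_x$. An interior point of
an edge then has a {\em type} $(e,t)\in E\times(0,1)$, which is preserved by the group actions.

Let $f$ represent $\phi$. For each $e\in E$ choose an edge $[u_e,v_e]$ in that orbit, and let $I_e$
be the geodesic from $f(u_e)$ to $f(v_e)$. Define
$$N_{ee'}(t)=\#\{p\in I_e\ :\ p\text{ has type }(e',t)\}.$$
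This is a step function of $t$, because $I_e$ meets finitely many edges. We call a type
{\em generic} if no vertex is sent by $f$ to a point of that type. There are finitely many orbits
of vertices, so all but finitely many types are generic.

The following lemma is the geometric step of the proof. Its important feature is that the column
$e'$ of the resulting matrix depends only on the choice made for $e'$.

\begin{lem}[Cutting]\label{cut}
For each $e'\in E$, choose $t_{e'}$ so that $(e',t_{e'})$ is generic. Then $\phi$ has a simplicial
representative $g$ with
$$M(g)_{ee'}=N_{ee'}(t_{e'})\qquad\text{for all }e,e'\in E.$$
\end{lem}
\begin{proof}
Let $P$ be the set of points of the chosen types. It is invariant and has exactly one point in
each edge. Each component of $X\setminus P$ therefore contains exactly one vertex. For
$p\notin P$, let $r(p)$ be the vertex in the component of $p$. The map $r$ commutes with the group
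actions.

By genericity we can put $g(v)=r(f(v))$ for each vertex $v$. This map is $\phi$-equivariant, so it
extends to a simplicial representative.

Let $p,q\notin P$ lie in the same tree. An edge lies in $[r(p),r(q)]$ if and only if its point of
$P$ separates $r(p)$ from $r(q)$. This happens if and only if that point separates $p$ from $q$,
that is, lies on $[p,q]$. Taking $p=f(u_e)$ and $q=f(v_e)$ gives the formula.
\end{proof}

\begin{thm}[Displacement formula]\label{formula}
Let $X$ be a cocompact forest and $\Delta=\Delta_X$. If $\lambda_\phi(\Delta)<\infty$, then $\phi$
has simplicial representatives on $X$, and
$$\lambda_\phi(\Delta)=\min_g\rho(M(g)),$$
where $g$ runs over all of them.
\end{thm}
\begin{proof}
Let $g$ be a simplicial representative and let $\mu>\rho(M(g))$. Lemma~\ref{dual} gives $x>0$ with
$M(g)x<\mu x$, so $\lambda_\phi(X_x)<\mu$ by \eqref{lip}. Hence
$\lambda_\phi(\Delta)\leq\rho(M(g))$.

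Conversely, let $\mu>\lambda_\phi(\Delta)$. Choose $x>0$ and a representative $f:X_x\to X_x$ with
$\Lip(f)<\mu$. Define $N_{ee'}$ from $f$ as above, and let $A$ be the real non-negative matrix with
entries
$$A_{ee'}=\int_0^1N_{ee'}(t)\,dt.$$
The part of $I_e$ lying in edges of the orbit $e'$ has length $A_{ee'}x_{e'}$. Therefore
$$(Ax)_e=d(f(u_e),f(v_e))<\mu x_e\qquad\text{for every }e.$$
By Lemma~\ref{dual} there is $y>0$ with $y^TA<\mu y^T$. This says that
$$\int_0^1\sum_{e\in E}y_eN_{ee'}(t)\,dt<\mu y_{e'}\qquad\text{for every }e'.$$
The integrand is thus less than $\mu y_{e'}$ on a set of positive measure. So for each $e'$ there
is a generic type $(e',t_{e'})$ with
$$\sum_{e\in E}y_eN_{ee'}(t_{e'})<\mu y_{e'}.$$
The representative $g$ that Lemma~\ref{cut} associates with these choices satisfies
$y^TM(g)<\mu y^T$. By Lemma~\ref{dual} again, $\rho(M(g))<\mu$.

We have proved that $\lambda_\phi(\Delta)=\inf_g\rho(M(g))$. The numbers $\rho(M(g))$ lie in
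$\mathcal R_{|E|}$, whose bounded subsets are finite by Lemma~\ref{arith}. So the infimum is a
minimum.
\end{proof}

We call a simplicial representative {\em minimising} if it attains this minimum.

\begin{rem}
The theorem gives no bound on the entries of $M(g)$, and none is possible. For example, the
automorphisms $a\mapsto a$, $b\mapsto ba^j$ of $F_2$ all have displacement $1$ on the simplex of the
standard rose. Such large entries lie outside the irreducible diagonal blocks, where they do not
affect the spectral radius.
\end{rem}

\section{Discreteness of the spectrum}

We can now prove the conjecture of Francaviglia and Martino.

\begin{thm}[Discreteness]\label{discrete}
Let $\Gamma$ be a finite disjoint union of finite graphs of groups with trivial edge groups, and
let $D=D(\Gamma)$. Then
$$\spec(\Gamma)\subseteq\mathcal R_D\cap[1,\infty)\subseteq\mathcal P_D.$$
Consequently, for every $L\geq1$:
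\begin{enumerate}
\item $\spec(\Gamma)\cap[1,L]$ has at most $C_DL^{D(D+1)/2}$ elements;
\item any two of these differ by at least $(2L)^{1-D^2}$;
\item none of them lies in $(1,2^{1/D})$.
\end{enumerate}
In particular, $\spec(\Gamma)$ and all the sets $\spec(\phi)$ are closed and discrete in $\R$.
\end{thm}
\begin{proof}
Let $\Delta=\Delta_X$ be a simplex of $\overline{\O(\Gamma)}^\infty$ with
$\lambda_\phi(\Delta)<\infty$. It has at most $D$ orbits of edges, so Theorem~\ref{formula} gives
$\lambda_\phi(\Delta)=\rho(M(g))\in\mathcal R_D$ for some $g$.

Since $\phi$ is an automorphism, the image of each tree under $g$ is an invariant subtree. By
minimality $g$ is onto. Hence each column of $M(g)$ is non-zero and $\rho(M(g))\geq1$. The
remaining assertions follow from Lemma~\ref{arith}.
\end{proof}

Edge stabilisers played no part in Theorem~\ref{formula}. It therefore applies to arbitrary
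deformation spaces of trees \cite{GL}, with the Lipschitz metric studied by Meinert \cite{Me}.

\begin{cor}\label{general}
The finite values of $\lambda_\phi(\Delta)$, taken over all groups, all endomorphisms $\phi$, and
all simplices of cocompact forests with at most $m$ orbits of edges, form exactly the discrete set
$\mathcal R_m$.

In particular, suppose that an automorphism $\phi$ acts on a deformation space whose trees have at
most $m$ orbits of edges. Then the infimum of $\lambda_\phi$ on that space equals
$\lambda_\phi(\Delta)$ for one of its simplices, and so belongs to $\mathcal R_m$.
\end{cor}
\begin{proof}
All values lie in $\mathcal R_m$ by Theorem~\ref{formula}. Conversely, let $A$ be a non-negative
integer $m\times m$ matrix, and let $\phi$ be the endomorphism $a_i\mapsto\prod_ja_j^{A_{ij}}$ of
$F_m$. On the standard rose, one simplicial representative has matrix $A$. Every other one has
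matrix at least $A$, as one sees from exponent sums. So this simplex has displacement $\rho(A)$.
The last assertion follows from discreteness.
\end{proof}

\section{Simplicial min-points}

We return to $\overline{\O(\Gamma)}^\infty$. A non-negative eigenvector of a minimising
representative defines a point in the closure of the simplex. If some coordinates vanish, the
displacement at that point may be smaller than $\lambda_\phi(\Delta)$; this is the jumping
phenomenon of \cite{FMI}. It can be avoided by choosing the representative with care.

\begin{thm}[Simplicial min-points]\label{minpoint}
Let $\phi\in\Aut(\Gamma)$, and let $\Delta$ be a simplex of $\overline{\O(\Gamma)}^\infty$ with
$\lambda=\lambda_\phi(\Delta)<\infty$. Then there are a point $Y\in\overline\Delta^\infty$ and a
simplicial representative $\bar g:Y\to Y$ of $\phi$ such that:
\begin{enumerate}
\item the edge lengths of $Y$ lie in $\Q(\lambda)$;
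\item $\bar g$ stretches every edge of $Y$ by exactly $\lambda$;
\item $\lambda_\phi(Y)=\lambda$.
\end{enumerate}
\end{thm}
\begin{proof}
Write $\Delta=\Delta_X$. Among the minimising representatives on $X$, choose $g$ so that the
algebraic multiplicity of $\lambda$ as an eigenvalue of $M=M(g)$ is as small as possible. The cone
$\{x\geq0:Mx=\lambda x\}$ is non-zero, polyhedral, and defined over $\Q(\lambda)$. So it contains
a vector $x\neq0$ with coordinates in $\Q(\lambda)$.

Put $Z=\{e\in E:x_e=0\}$. Let $\pi:X\to Y$ collapse the edges in $Z$, and give the other edges the
lengths $x_e$. The equation $Mx=\lambda x$ shows that $M_{ee'}=0$ for $e\in Z$ and $e'\notin Z$.
Thus $M$ is block triangular, with diagonal blocks $M_Z$ and $M'$ indexed by $Z$ and
$E\setminus Z$, and $g$ induces a map on the vertices of $Y$. Let $\bar g$ be its simplicial
extension. Since $\pi$ sends geodesics onto geodesics, $M(\bar g)=M'$. The restriction of $x$ to
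$E\setminus Z$ is a $\lambda$-eigenvector of $M'$. This proves (1) and (2), and shows that
$\lambda_\phi(Y)\leq\lambda$.

Suppose that $\lambda_\phi(Y)<\lambda$. By Theorem~\ref{formula} there is a simplicial
representative $k$ on $Y$ with $\rho(M(k))<\lambda$. We lift it to a simplicial representative $g'$
on $X$. Choose one vertex $c$ in each orbit of vertices of $Y$, and define $g'$ on the vertices of
the subtree $\pi^{-1}(c)$ as follows.
\begin{itemize}
\item If $\Stab(c)\neq1$, then the non-trivial group $\phi(\Stab(c))$ fixes both $k(c)$ and
$\bar g(c)$. Edge stabilisers are trivial, so $k(c)=\bar g(c)$. We put $g'=g$ on $\pi^{-1}(c)$.
\item If $\Stab(c)=1$, we send all of $\pi^{-1}(c)$ to one vertex of $\pi^{-1}(k(c))$.
\end{itemize}
Extend equivariantly. Then $\pi g'=k\pi$ on vertices. The matrix $M(g')$ is block triangular, and
its diagonal blocks are $M(k)$ and a matrix $M_Z'$ obtained from $M_Z$ by replacing some rows with
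zero. Hence $\rho(M(g'))\leq\lambda$, and so $g'$ is minimising.

Put $M_Z$ in block triangular form with irreducible or zero diagonal blocks, each of spectral
radius at most $\lambda$. In $M_Z'$, each of these blocks is either unchanged or has strictly
smaller spectral radius. So the multiplicity of $\lambda$ in $M_Z'$ is at most its multiplicity in
$M_Z$. Moreover $\lambda$ is an eigenvalue of $M'$ but not of $M(k)$. Thus $\lambda$ has smaller
multiplicity in $M(g')$ than in $M$, contrary to the choice of $g$.
\end{proof}

By Theorem~\ref{discrete}, some simplex of $\O(\Gamma)$ satisfies
$\lambda_\phi(\Delta)=\lambda(\phi)$. In particular,
\begin{equation}\label{inspec}
\lambda(\phi)\in\spec(\phi).
\end{equation}
Applied to this simplex, Theorem~\ref{minpoint} gives a point of displacement $\lambda(\phi)$ with
properties (1) and (2). It has not jumped, by \cite[Theorem 5.14]{FMI}, so it is a global min-point
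as in \cite[Theorem 7.3]{FMI}.

\section{The spectrum of a free group}

In this section $\Gamma=F_n$ with $n\geq2$. A {\em direction} at a vertex is an oriented edge
starting there. If a simplicial map $g$ collapses no edge, then $Dg(\delta)$ denotes the first
edge of $g(\delta)$.

We use one standard fact about train tracks \cite{BH}, \cite[Theorem 4.15]{FMI}. If $\phi$ is
represented on a graph by a train track map $g$ with irreducible transition matrix, then
$\lambda(\phi)=\rho(M(g))$. By \eqref{inspec}, this number lies in $\spec(F_n)$.

\subsection{Algebraic degrees}

Theorem~\ref{discrete} bounds the degrees by $3n-3$. The true bound is smaller by one.

\begin{thm}\label{degree}
The largest algebraic degree of an element of $\spec(F_n)$ is $3n-4$.
\end{thm}

We prove the two inequalities separately.

\begin{prop}\label{upper}
Every element of $\spec(F_n)$ has degree at most $3n-4$.
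\end{prop}
\begin{proof}
Otherwise some $\lambda=\lambda_\phi(\Delta_X)$ has degree $m=3n-3$. By Theorem~\ref{formula}, $X$
has $m$ orbits of edges, so it is a trivalent tree with a free action. For every minimising $g$,
the characteristic polynomial of $M(g)$ is the minimal polynomial of $\lambda$. In particular
$M(g)$ is an irreducible matrix, and $g$ collapses no edge.

Fix a minimising $g$, and a positive left eigenvector $y$ of $M(g)$ with coordinates in
$\Q(\lambda)$. These coordinates are linearly independent over $\Q$. Indeed, a rational linear
relation would hold for all the Galois conjugates of $y$. These are eigenvectors for $m$ distinct
eigenvalues, so they span $\mathbb C^m$.

Write $y(\delta)$ for the coordinate of $y$ at the orbit of the edge $\delta$. We claim that for
every vertex $v$, and every direction $\e$ at $g(v)$,
\begin{equation}\label{balance}
\sum_{Dg(\delta)=\e}y(\delta)\ \leq\sum_{Dg(\delta)\neq\e}y(\delta),
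\end{equation}
where $\delta$ runs over the three directions at $v$.

To prove this, let $g'$ be the simplicial representative obtained by moving $g(v)$, equivariantly,
to the other endpoint of $\e$. Each end of an edge lying in the orbit of $v$ is a translate of a
unique direction $\delta$ at $v$. At that end, the image path loses a translate of $\e$ if
$Dg(\delta)=\e$, and gains one otherwise. (A path consisting of one edge cannot lose it from both
ends, since there are no inversions.) So $y^TM(g')$ agrees with $\lambda y^T$ except in the
coordinate of $\e$, where it changes by the right side of \eqref{balance} minus the left side.

If \eqref{balance} fails, then $y^TM(g')\leq\lambda y^T$, with strict inequality in one coordinate.
By Lemma~\ref{dual}, $\rho(M(g'))\leq\lambda$, so $g'$ is minimising. Hence $M(g')$ is irreducible
and has a positive right eigenvector $x$ for $\lambda$. This gives
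$\lambda y^Tx=y^TM(g')x<\lambda y^Tx$, a contradiction. The claim is proved.

The map $g$ is not locally injective. If it were, it would be injective and, by minimality, onto.
It would then be a homeomorphism of a trivalent tree, so $M(g)$ would be a permutation matrix and
$\lambda=1$. Thus some vertex has directions $\delta_1,\delta_2,\delta_3$ with
$Dg(\delta_1)=Dg(\delta_2)$. Applying \eqref{balance} to $\e=Dg(\delta_1)$ and to
$\e=Dg(\delta_3)$ gives
$$y(\delta_1)+y(\delta_2)-y(\delta_3)=0.$$
The coefficients add up to $1$, so this relation is non-trivial even if some of the three edges lie
in the same orbit. This contradicts the independence of the coordinates of $y$.
\end{proof}

For the reverse inequality we use maps that shift all the edges along a single chain. Maps of this
kind are studied in \cite{AKR,Hi}, and for $n=3$ our graph is the one that supports the least
stretch factor found in \cite{AHLP}.

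\begin{prop}\label{lower}
There is $[\phi]\in\Out(F_n)$ such that $\lambda(\phi)$ has degree $3n-4$.
\end{prop}
\begin{proof}
For $n=2$ take $a\mapsto b$, $b\mapsto ab$. Now let $n\geq3$, and put $s=2n-3$ and $d=3n-4$, so
that $d=s+n-1$ and $2d=3s+1$.

Let $K$ be the graph with vertex set $\Z/s\Z$ and edges $e_1,\dots,e_d$, where $e_i$ goes from $i$
to $i+d$. List its directions as $\delta_i=e_i$ and $\delta_{d+i}=\bar e_i$ for $1\leq i\leq d$.
Then $\delta_j$ starts at the vertex $j$. So the vertex $1$ has valence four and all other vertices
have valence three.

For $1\leq i\leq n-1$, the edges $e_i$ and $e_{s+i}$ both go from $i$ to $i+n-1$. For
$1\leq i\leq n-2$, the edge $e_{i+n-1}$ goes from $i+n-1$ to $i+1$. Hence
$$\gamma=e_{s+1}\,e_n\,e_{s+2}\,e_{n+1}\cdots e_{s}\,e_d$$
is an embedded loop based at $1$. It passes through every vertex and crosses each of
$e_n,\dots,e_d$ once. In particular $K$ is connected, of rank $d-s+1=n$.

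For positive integers $a,b$, put
$$w=\gamma^a\,e_{s+1}e_n\,(e_{s+2}\bar e_2)^b.$$
This is a reduced path from $1$ to $2$ which avoids $e_1$. Define $g:K\to K$ by $i\mapsto i+1$ on
vertices and by
$$g(e_i)=e_{i+1}\quad(i<d),\qquad g(e_d)=\bar e_1w.$$
The map $g$ sends $K\setminus e_d$ isomorphically onto $K\setminus e_1$, and $g(e_d)$ crosses $e_1$
exactly once. So $g$ is a homotopy equivalence. Let $\phi$ be the automorphism it represents.

We have $Dg(\delta_j)=\delta_{j+1}$ for $j<2d$, and $Dg(\delta_{2d})=\delta_2$. Call a
non-degenerate turn legal if it is not $\{\delta_1,\delta_{2d}\}$. The image of a legal turn is
non-degenerate and does not contain $\delta_1$, so it is legal. The only turn of $g(e_d)$
containing $\delta_1$ is $\{\delta_1,\delta_{s+1}\}$, which is legal. Therefore $g$ is a train
track map. Its transition matrix is an irreducible companion matrix, with characteristic polynomial
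$$p(z)=p_0(z)-a\,z^{n-1}\,\frac{z^s-1}{z-1}-b\,z(z^s+1),\qquad p_0(z)=z^d-z^s-z^{n-1}-1.$$

Regard $p$ as an element of $\Q[a,b,z]$. It has total degree one in $a,b$. So in any factorisation,
one factor lies in $\Q[z]$ and divides $p_0$ and the coefficients of $a$ and $b$. The greatest
common divisor of these two coefficients is $z$, and $p_0(0)=-1$. Thus $p$ is irreducible in
$\Q[a,b,z]$.

By Hilbert's irreducibility theorem, $p$ remains irreducible in $\Q[z]$ for a set of integer pairs
$(a,b)$ of density one \cite[Chapter 3]{Se}. Choose such a pair with $a,b>0$. Then
$\lambda(\phi)=\rho(M(g))$ has degree $d$.
\end{proof}

\subsection{The size of the spectrum}

\begin{thm}\label{size}
The set $\bigcup_{n\geq2}\spec(F_n)$ is the set of weak Perron numbers. For each $n\geq2$ there are
constants $c,C>0$ such that, for all $L\geq2$,
$$c\,L^{n(n-1)/2}\ \leq\ \#\big(\spec(F_n)\cap[1,L]\big)\ \leq\ C\,L^{(3n-3)(3n-4)/2}.$$
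\end{thm}
\begin{proof}
Thurston proved that every weak Perron number greater than $1$ is the Perron--Frobenius eigenvalue
of a train track map, with irreducible transition matrix, representing an outer automorphism of
some free group (\cite[Theorem 1.9]{Th}, \cite[Theorem 1.1]{Detal}). The identity gives the value
$1$. Together with Theorem~\ref{discrete}, this proves the first assertion. The upper bound follows
from Proposition~\ref{upper} and Lemma~\ref{arith}.

For the lower bound, consider the automorphisms
$$a_i\mapsto a_{i+1}\quad(i<n),\qquad a_n\mapsto a_1a_2^{c_2}\cdots a_n^{c_n},$$
with integers $0\leq c_j\leq(L/2)^{n-j+1}$. As in Corollary~\ref{general}, the displacement of the
simplex of the standard rose is the positive root of
$$z^n-c_nz^{n-1}-\dots-c_2z-1.$$
This polynomial is positive for $z\geq L$, so the root is less than $L$. Fix the parities of the
$c_j$ so that the polynomial is irreducible modulo $2$. Different choices of the $c_j$ then give
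different minimal polynomials, and hence different roots. The number of choices is at least
$\prod_{i=1}^{n-1}\frac13(L/2)^i$.
\end{proof}

\subsection{The spectrum of a single automorphism}

We finish by determining the order type of $\spec(\phi)$.

\begin{thm}\label{single}
Let $[\phi]\in\Out(F_n)$. If $\phi$ acts trivially on $CV_n$, then $\spec(\phi)=\{1\}$. Otherwise
$\spec(\phi)$ is unbounded, and so it has order type $\omega$.
\end{thm}
\begin{proof}
If $\phi$ acts trivially, then $\lambda_\phi=1$ on $CV_n$. Lower semicontinuity
\cite[Theorem 5.8]{FMI} gives $\lambda_\phi\leq1$ on the bordification, so $\spec(\phi)=\{1\}$.

Suppose that $\phi$ moves a point $X$ of $CV_n$. Since $X$ and $\phi X$ have the same volume,
$\Lambda(X,\phi X)>1$. This number is the stretch of an embedded circle, figure-eight or barbell
\cite{FM11}, and such loops represent primitive elements. So there is a primitive element $a$ for
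which $\phi(a)$ is not conjugate to $a^{\pm1}$.

Extend $a$ to a basis $a,b_1,\dots,b_{n-1}$. Write the cyclically reduced form of $\phi(a)$ as
$$c_1a^{m_1}c_2a^{m_2}\cdots c_ra^{m_r},\qquad c_i\in\{b_1^{\pm1},\dots,b_{n-1}^{\pm1}\},\quad m_i\in\Z,$$
with indices taken modulo $r$. Here $r\geq1$, and $m_i\neq0$ whenever $c_{i+1}=c_i^{-1}$.

There is some $i$ with $c_{i+1}\neq c_i^{-1}$. Otherwise the word would be a primitive element of
some $\langle a,b_j\rangle$ with exponent sum zero in $b_j$. By Nielsen's theorem, a primitive
element of $F_2$ is determined up to conjugacy by its image in $\Z^2$. So $\phi(a)$ would be
conjugate to $a^{\pm1}$.

Given $N\geq1$, assign to the letters $c\in\{b_1^{\pm1},\dots,b_{n-1}^{\pm1}\}$ integers
$\kappa(c)$, any two of which differ by at least $N+\max_i|m_i|$. Put
$$c'=a^{\kappa(c^{-1})}\,c\,a^{-\kappa(c)}.$$
Then $(c^{-1})'=(c')^{-1}$, and $a,b_1',\dots,b_{n-1}'$ is a basis. In this basis, the exponent of
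$a$ between $c_i'$ and $c_{i+1}'$ is
$$m_i+\kappa(c_i)-\kappa(c_{i+1}^{-1}).$$
It equals $m_i\neq0$ if $c_{i+1}=c_i^{-1}$, and has modulus at least $N$ otherwise. So the new
cyclic word is reduced, and it contains at least $N$ letters $a^{\pm1}$.

Let $\Delta$ be the simplex of the rose of the new basis. Every simplicial representative on this
rose sends the petal $a$ to a path spelling a conjugate of $\phi(a)$. Its matrix therefore has a
diagonal entry at least $N$. By Theorem~\ref{formula}, $\lambda_\phi(\Delta)\geq N$. Thus
$\spec(\phi)$ is unbounded, and its bounded subsets are finite by Theorem~\ref{discrete}.
\end{proof}

\end{document}
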